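# The structure of stationary states of quantum dynamical semigroups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum dynamical semigroup on a finite dimensional Hilbert space splits this space into a decaying part and an orthogonal sum of tensor products, on which all stationary states can be written down. A short proof of this theorem of Baumgartner and Narnhofer is given. Decay is obtained from one monotone limit. The stationary states and the coherences between them are obtained from one sum of squares. Time may be discrete or continuous, and no continuity in time is needed. The accompanying theorems on equivalent splittings and on oscillation are also proven, with complete positivity used only where the original work uses it.

*Keywords:* open system, quantum channel, stationary state, enclosure, coherence

## 1 Introduction

An open quantum system forgets much of its initial state, but in general not all of it. Part of the Hilbert space is emptied. The rest consists of sectors, in each of which a state may be stored in one tensor factor while the other factor rests in a fixed state. Baumgartner and Narnhofer [BN12] proved that this picture is correct for every completely positive semigroup in finite dimensions.

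The usual proofs first construct the subspace which carries all stationary states, and then show that it can be cut into orthogonal irreducible pieces. We start with the pieces. We choose mutually orthogonal minimal invariant subspaces, one after another, until no further one can be added. Two observations then finish the proof.

1. The remaining subspace decays. Otherwise it would contain one more invariant subspace.
2. A stationary matrix connecting two of the pieces is either zero or invertible. As in Schur's lemma, it is therefore unique up to a factor. Its polar part identifies the dynamics of the two pieces.

The main result is Theorem 7, with the Theorems 2 and 3 on which it rests. **Its whole proof is in Sections 4 and 5.** Apart from elementary linear algebra, it uses only the Kraus representation and the Markov–Kakutani theorem. Section 6 is not needed for it and supplies the other theorems of [BN12].

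## 2 The setting of the theorem in earlier work

The study of stationary states began with irreducible evolutions and with those which have a faithful stationary state, see Evans and Høegh-Krohn [EH78] and Frigerio [F78]. For the general case there are two established lines of proof.

The first is algebraic, see Lindblad [L99], Blume-Kohout, Ng, Poulin and Viola [BNPV10], and the lecture notes of Wolf [W12, Chapter 6]. One constructs the projection onto the stationary matrices and reduces to a faithful stationary state. The Schwarz inequality shows that the invariant observables form a $*$-algebra. This algebra is decomposed by the structure theorem for matrix algebras, and the result is carried back from observables to states.

The second is geometric. Baumgartner and Narnhofer use time averages, prove that invariant subspaces inside the non-decaying space have invariant orthogonal complements, and then analyze rings and spheres of non-orthogonal subspaces. Carbone and Pautrat [CP16] extended this to infinite dimensions. Rosmanis [R11] gave another elementary proof, which uses the projection, the invariance of complements, and a series of determinant inequalities.

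Our ingredients have precedents.

- Closest in plan is the work of Davidson, Kribs and Shpigel on isometric dilations [DKS01, Section 5]. They determine the invariant *observables* by comparing minimal invariant subspaces in pairs. The invariance of an extreme eigenspace, Lemma 9(b) below, is a device from that work, see also [K03].
- Proposition 10 is a form of the attractivity criterion of Ticozzi and Viola [TV09]. The monotone limit in its proof is the complement of an absorption operator in the sense of Carbone and Girotti [CG21].
- Burgarth, Chiribella, Giovannetti, Perinotti and Yuasa [B13, Theorem 5] show that the polar factor of a peripheral eigenmatrix commutes with the Kraus operators up to a phase. Equation (5) below is a version of this fact.
- In Section 6, the use of reflections as symmetries comes from [BN12], and the exchange of two subspaces by a reflection goes back to Davis [D58].

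None of these results is assumed here. Our contribution is to combine the ideas so that the long steps of both lines drop out. The proof of Theorem 7 needs no projection onto the stationary matrices, no lemma on orthogonal complements, no algebra of invariant observables, and no separate Perron–Frobenius theorem. Existence of an intertwiner, uniqueness of a stationary state and uniqueness of a coherence all come from one lemma, which works directly with states.

## 3 Setup and results

Let $\mathcal H\neq\{0\}$ be a Hilbert space of finite dimension. A state is a positive matrix with trace one, and $P_{\mathcal V}$ is the orthogonal projector onto a subspace $\mathcal V$. The numbers 1 to 7 below agree with those of the corresponding statements in [BN12].

**1 DEFINITION. The time evolution.** The maps $\mathcal T^t$, with $t\in\mathbb Z_+$ or $t\in\mathbb R_+$, act linearly on the matrices over $\mathcal H$. They preserve positivity and the trace, and they satisfy $\mathcal T^0=\mathrm{id}$ and $\mathcal T^{t+s}=\mathcal T^t\mathcal T^s$. Complete positivity is stated explicitly wherever it is assumed.

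The dual maps $\mathcal T^{t\dagger}$ are positive and unital. A matrix is *stationary* if all $\mathcal T^t$ fix it, and an observable is *invariant* if all $\mathcal T^{t\dagger}$ fix it. A *stationary range* is the range of a stationary state. It is *minimal* if it contains no smaller one.

**2 THEOREM. The decaying subspace.** *The set*
$$\mathcal D=\{\psi:\ \langle\psi|\mathcal T^t(\rho)|\psi\rangle\to0\ \text{ as }t\to\infty,\text{ for all states }\rho\}$$
*is a proper subspace of $\mathcal H$. For each state $\rho$, the weight $\operatorname{Tr}(P_{\mathcal D}\mathcal T^t(\rho))$ decreases monotonically to zero, and $\mathcal D$ is the largest subspace whose weight always tends to zero. There is a stationary state whose range is $\mathcal R:=\mathcal D^\perp$.*

In particular, each nonzero vector in $\mathcal R$ has a constant positive weight in this state.

**3 THEOREM. Splitting of $\mathcal R$.** *The space $\mathcal R$ is an orthogonal sum of minimal stationary ranges.*

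Such a splitting need not be unique. Call a unitary $S$ on $\mathcal R$ a *symmetry* if $\mathcal T^t(S\rho S^\dagger)=S\,\mathcal T^t(\rho)S^\dagger$ for all $t$ and all states $\rho$ with range in $\mathcal R$.

**4 THEOREM. Comparison of splittings.** *Any two such splittings, together with the stationary states on their summands, are mapped onto each other by a symmetry.*

**5 DEFINITION. Blocks.** Let $\mathcal M_{\mathcal V,\mathcal W}$ be the space of matrices $\gamma=P_{\mathcal V}\gamma P_{\mathcal W}$, and let $\mathcal M_{\mathcal V}=\mathcal M_{\mathcal V,\mathcal V}$. For $\mathcal V\perp\mathcal W$, a *coherence* between them is an element of the *coherence section* $\mathcal M_{\mathcal V,\mathcal W}\oplus\mathcal M_{\mathcal W,\mathcal V}$.

**6 THEOREM. The fate of coherence.** *Let $\mathcal V$ and $\mathcal W$ be orthogonal minimal stationary ranges.*

1. *Each $\mathcal T^t$ maps their coherence section into itself.*
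2. *A nonzero stationary coherence exists if and only if $\mathcal V\oplus\mathcal W$ has a second splitting into minimal stationary ranges. In this case a symmetry maps $\mathcal V$ onto $\mathcal W$.*
3. *Assume complete positivity. If some coherence does not tend to zero, there is a unitary $U:\mathcal W\to\mathcal V$ with $\mathcal T^t(U\sigma U^\dagger)=U\,\mathcal T^t(\sigma)U^\dagger$ for all $t$ and all $\sigma\in\mathcal M_{\mathcal W}$.*

(The formula printed in [BN12] for item 3 lacks the outer conjugation by $U$, which is clearly intended.)

With complete positivity, all stationary matrices can be listed.

**7 THEOREM. The form of the stationary states.** *Let the $\mathcal T^t$ be completely positive. There are an orthogonal decomposition*
$$\mathcal R=\bigoplus_\ell\mathcal X_\ell,\qquad \mathcal X_\ell\simeq\mathbb C^{m(\ell)}\otimes\mathcal V_\ell, \tag{1}$$
*and states $\tau_\ell$ with range $\mathcal V_\ell$, such that the stationary matrices are exactly*
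$$\bigoplus_\ell\sigma_\ell\otimes\tau_\ell,\qquad \sigma_\ell\ \text{ any }m(\ell)\times m(\ell)\text{ matrix}. \tag{2}$$
*The subspaces $\mathcal X_\ell$ and the numbers $m(\ell)$ are unique up to their order, and each $\tau_\ell$ is unique up to unitary equivalence.*

The stationary states are thus the matrices (2) with $\sigma_\ell\ge0$ and $\sum_\ell\operatorname{Tr}\sigma_\ell=1$. There is no stationary coherence between different $\mathcal X_\ell$. A summand with $m(\ell)=1$ carries exactly one stationary state; these summands are the $\mathcal U_k$ of [BN12].

## 4 Details and proofs concerning decay

This section uses positivity only.

### 4.1 Where enclosures come from

**8 DEFINITION. Enclosure.** As in [BN12], a subspace $\mathcal V$ is an *enclosure* if $\mathcal T^t(\mathcal M_{\mathcal V})\subset\mathcal M_{\mathcal V}$ for all $t$. It suffices to test this on states, since they span $\mathcal M_{\mathcal V}$. An enclosure is *minimal* if it is nonzero and contains no smaller nonzero enclosure.

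**9 LEMMA.**

(a) *Stationary ranges and sums of enclosures are enclosures.*

(b) *If $Y=Y^\dagger$ is invariant, the eigenspace of its largest eigenvalue is an enclosure.*

(c) *Every nonzero enclosure contains a stationary range.*

*By (a) and (c), the minimal enclosures are exactly the minimal stationary ranges.*

*Proof.* (a) Let $\sigma\ge0$ have range $\mathcal V$, with $\mathcal T^t(\sigma)\in\mathcal M_{\mathcal V}$ for all $t$. A state $\rho\in\mathcal M_{\mathcal V}$ obeys $\rho\le c\sigma$ for some $c$, so $0\le\mathcal T^t(\rho)\le c\,\mathcal T^t(\sigma)$. Hence $\mathcal V$ is an enclosure. Take for $\sigma$ a stationary state, or a sum of projectors onto enclosures.

(b) Let $y$ be the largest eigenvalue. Then $Z=y\mathbb 1-Y$ is positive and invariant. For a state $\rho$ with range in $\ker Z$ we have $\operatorname{Tr}(Z\mathcal T^t(\rho))=\operatorname{Tr}(Z\rho)=0$, so $\mathcal T^t(\rho)$ has range in $\ker Z$.

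(c) The Markov–Kakutani theorem [K38] says that commuting continuous affine maps of a nonempty compact convex set into itself have a common fixed point. Apply it to the states with range in the enclosure. ∎

### 4.2 Splitting off the decaying subspace

Choose mutually orthogonal minimal enclosures $\mathcal W_1,\dots,\mathcal W_n$ such that no minimal enclosure is orthogonal to all of them. This is possible, with $n\ge1$, since $\mathcal H$ is an enclosure of finite dimension.

**10 PROPOSITION. What is left over decays.** *Let $P$ be the projector onto $(\mathcal W_1\oplus\dots\oplus\mathcal W_n)^\perp$. Then $\mathcal T^{t\dagger}(P)$ decreases to $0$.*

*Proof.* The sum of the $\mathcal W_i$ is an enclosure, so $\mathcal T^{t\dagger}(P)$ has zero expectation in each of its vectors. Since $0\le\mathcal T^{t\dagger}(P)\le\mathbb 1$, this gives
$$\mathcal T^{t\dagger}(P)\le P. \tag{3}$$
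Applying $\mathcal T^{s\dagger}$ shows that $\mathcal T^{t\dagger}(P)$ decreases with $t$. Its limit $Y$ is invariant, and $0\le Y\le P$. If $Y\ne0$, Lemma 9(b) gives a nonzero enclosure inside the range of $P$. It contains a minimal one, against the choice of the $\mathcal W_i$. ∎

*Proof of Theorems 2 and 3.* By Lemma 9, each $\mathcal W_i$ is the range of a stationary state. The average $\bar\rho$ of these $n$ states is stationary, with range $\bigoplus_i\mathcal W_i$. Every $\psi\in\mathcal D$ satisfies $\langle\psi|\bar\rho|\psi\rangle=0$ and so lies in the range of $P$. Conversely, Proposition 10 shows that the range of $P$ lies in $\mathcal D$. Hence
$$P_{\mathcal D}=P,\qquad \mathcal R=\mathcal W_1\oplus\dots\oplus\mathcal W_n=\operatorname{range}\bar\rho .$$
The monotone decay is Proposition 10. A subspace whose weight always tends to zero lies in $\mathcal D$ by definition. ∎

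We note one consequence. For a state $\rho$, the squared Hilbert–Schmidt norm of $P\mathcal T^t(\rho)$ is at most $\operatorname{Tr}(P\mathcal T^t(\rho))$, which tends to zero. By linearity, $P\mathcal T^t(\gamma)$ and $\mathcal T^t(\gamma)P$ tend to zero for every matrix $\gamma$. So **every stationary matrix lies in $\mathcal M_{\mathcal R}$.**

## 5 Coherence blocks under complete positivity

In this section the $\mathcal T^t$ are completely positive. For each $t$ fix a Kraus representation [K71],
$$\mathcal T^t(\gamma)=\sum_kA_{t,k}\,\gamma\,A_{t,k}^\dagger,\qquad\sum_kA_{t,k}^\dagger A_{t,k}=\mathbb 1 .$$
The range of $\mathcal T^t(|\psi\rangle\langle\psi|)$ is spanned by the vectors $A_{t,k}\psi$. So the enclosures are exactly the common invariant subspaces of all $A_{t,k}$. In particular, $\mathcal T^t$ maps $\mathcal M_{\mathcal V,\mathcal W}$ into itself whenever $\mathcal V$ and $\mathcal W$ are enclosures.

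### 5.1 A Schur lemma for stationary matrices

Theorem 7 needs only the case $z_t=1$ of the next lemma. The phases are included for Subsection 6.2.

**11 LEMMA. Zero or invertible.** *Let $\mathcal V,\mathcal W$ be minimal enclosures, possibly equal. Let $0\ne\gamma\in\mathcal M_{\mathcal V,\mathcal W}$ satisfy $\mathcal T^t(\gamma)=z_t\gamma$ with $|z_t|=1$ for all $t$.*

(a) *The matrix $\gamma$ maps $\mathcal W$ bijectively onto $\mathcal V$, and there is a unitary $U:\mathcal W\to\mathcal V$ with*
$$A_{t,k}U=z_t\,UA_{t,k}\quad\text{on }\mathcal W,\text{ for all }t,k. \tag{4}$$

(b) *Every $\gamma'\in\mathcal M_{\mathcal V,\mathcal W}$ with $\mathcal T^t(\gamma')=z_t\gamma'$ for all $t$ is a multiple of $\gamma$.*

*Proof.* (a) Take a singular value decomposition $\gamma=\sum_js_j|v_j\rangle\langle w_j|$, with $s_j>0$ and orthonormal systems $v_j\in\mathcal V$, $w_j\in\mathcal W$. Put $U=\sum_j|v_j\rangle\langle w_j|$. Fix $t$ and drop it from the notation. Expanding the squares, and using $\|U^\dagger\|=1$ and $\sum_kA_k^\dagger A_k=\mathbb 1$, gives
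$$\sum_{j,k}s_j\,\big\|U^\dagger A_kv_j-zA_kw_j\big\|^2\ \le\ 2\sum_js_j-2\operatorname{Re}\Big(\bar z\operatorname{Tr}\big(U^\dagger\mathcal T(\gamma)\big)\Big).$$
The right side vanishes, because $\bar z\,\mathcal T(\gamma)=\gamma$ and $\operatorname{Tr}(U^\dagger\gamma)=\sum_js_j$. Therefore
$$zA_kw_j=U^\dagger A_kv_j\qquad\text{for all }j,k. \tag{5}$$
The right side of (5) lies in the span of the $w_j$. As $t$ was arbitrary, this span is a nonzero enclosure, so it is all of $\mathcal W$. The same argument for $\gamma^\dagger$ shows that the $v_j$ span $\mathcal V$. Hence $\gamma$ is bijective and $U$ is unitary from $\mathcal W$ onto $\mathcal V$. Since $A_kv_j\in\mathcal V$, multiplying (5) by $U$ gives (4).

(b) Let $c$ be an eigenvalue of $\gamma^{-1}\gamma'$ on $\mathcal W$. Then $\gamma'-c\gamma$ satisfies the same equations and is not injective on $\mathcal W$. By (a) it is zero. ∎

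### 5.2 Putting the blocks together

*Proof of Theorem 7.* Call two of the $\mathcal W_i$ *equivalent* if some unitary between them intertwines all Kraus operators, as in (4) with $z_t=1$. This is an equivalence relation. Let $\mathcal X_\ell$ be the sum of the $\ell$-th class and $m(\ell)$ the number of its members. Choose one member $\mathcal V_\ell$ and a stationary state $\tau_\ell$ with range $\mathcal V_\ell$.

Let $U_1,\dots,U_{m(\ell)}$ be intertwining unitaries from $\mathcal V_\ell$ onto the members of the class. Identify $U_\alpha\psi$ with $|\alpha\rangle\otimes\psi$. This gives (1), and on $\mathcal X_\ell$ each Kraus operator $A$ acts as $\mathbb 1\otimes A|_{\mathcal V_\ell}$. So all the matrices (2) are stationary.

Conversely, a stationary matrix lies in $\mathcal M_{\mathcal R}=\bigoplus_{i,j}\mathcal M_{\mathcal W_i,\mathcal W_j}$. The evolution maps each summand into itself, so each block of the matrix is stationary. A block between different classes vanishes, by Lemma 11(a). The block between the members $\alpha,\beta$ of class $\ell$ is a multiple of $|\alpha\rangle\langle\beta|\otimes\tau_\ell$, by Lemma 11(b). This proves (2).

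For uniqueness, take any decomposition (1) for which (2) lists the stationary matrices. Then the minimal stationary ranges are exactly the spaces $\xi\otimes\mathcal V_\ell$ with a unit vector $\xi\in\mathbb C^{m(\ell)}$. Two of them lie in the same $\mathcal X_\ell$ if and only if some minimal stationary range is orthogonal to neither. This criterion does not refer to the decomposition, so it determines the $\mathcal X_\ell$. The only stationary state on $\xi\otimes\mathcal V_\ell$ is $|\xi\rangle\langle\xi|\otimes\tau_\ell$. It determines $\tau_\ell$ up to unitary equivalence, hence also $\dim\mathcal V_\ell$ and $m(\ell)$. ∎

The main theorem is now proven.

## 6 Symmetries and oscillations

### 6.1 Non-orthogonal ranges, with positivity alone

For completely positive maps, Theorem 4 can be read off from Subsection 5.2, using the symmetries $\bigoplus_\ell u_\ell\otimes\mathbb 1$. In [BN12], however, Theorem 4 and items 1 and 2 of Theorem 6 are obtained for merely positive maps. We prove them in that generality.

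Restrict the evolution to the enclosure $\mathcal R$. In this subsection, dual maps and orthogonal complements refer to $\mathcal R$, where $\bar\rho$ is invertible.

A minimal enclosure $\mathcal V$ carries only one stationary state $\tau_{\mathcal V}$. Indeed, let $\tau\neq\tau'$ be two, and take the largest $c$ with $\tau-c\tau'\ge0$. This difference would be nonzero and stationary, with range smaller than $\mathcal V$.

**12 LEMMA. Reflections.** *If $\mathcal V\subset\mathcal R$ is an enclosure, then $P_{\mathcal V}$ is invariant, $\mathcal V^\perp$ is an enclosure, and $\mathbb 1-2P_{\mathcal V}$ is a symmetry.*

*Proof.* Put $Q=\mathbb 1-P_{\mathcal V}$. As in (3), $\mathcal T^{t\dagger}(Q)\le Q$. Both sides have the same expectation in the invertible state $\bar\rho$, so they are equal. Thus $Q$ and $P_{\mathcal V}$ are invariant, and $\mathcal V^\perp$ is an enclosure by Lemma 9(b).

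From $0\le X\le P_{\mathcal V}$ follows $0\le\mathcal T^{t\dagger}(X)\le P_{\mathcal V}$. So $\mathcal T^{t\dagger}$ preserves $\mathcal M_{\mathcal V}$, and likewise $\mathcal M_{\mathcal V^\perp}$. By duality, $\mathcal T^t$ preserves the coherence section of $\mathcal V$ and $\mathcal V^\perp$. It also preserves the two diagonal blocks. Conjugation by $\mathbb 1-2P_{\mathcal V}$ is $-1$ on the former and $+1$ on the latter, so it commutes with $\mathcal T^t$. ∎

Intersections of enclosures are enclosures. So any enclosure in $\mathcal R$ can be split into minimal ones, starting with any minimal enclosure it contains.

**13 LEMMA. Exchange.** *Two non-orthogonal minimal enclosures $\mathcal V,\mathcal W\subset\mathcal R$ are exchanged by a symmetry which is the identity on $(\mathcal V+\mathcal W)^\perp$.*

*Proof.* Put $P=P_{\mathcal V}$ and $Q=P_{\mathcal W}$. The invariant observable $P+Q$ has a largest eigenvalue $\mu>1$. Its eigenspace $\mathcal E\subset\mathcal V+\mathcal W$ is an enclosure, so $S=\mathbb 1-2P_{\mathcal E}$ is a symmetry.

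Take $0\ne x\in\mathcal E$ and put $v=Px$, $w=Qx$. Then $v+w=\mu x\in\mathcal E$. The identity
$$(P+Q)(P-Q)=(P-Q)(2\cdot\mathbb 1-P-Q)$$
gives $(P+Q)(v-w)=(2-\mu)(v-w)$, so $v-w\perp\mathcal E$. Hence $Sv=-w$, and this vector is nonzero because $v+w\neq0$. The minimal enclosures $S\mathcal V$ and $\mathcal W$ share a nonzero vector, so they coincide. ∎

*Proof of Theorem 4.* A member $\mathcal V$ of the first splitting is non-orthogonal to some member of the second. By Lemma 13, a symmetry turns the second splitting into one which contains $\mathcal V$. Repeat this inside $\mathcal V^\perp$, where the further symmetries leave $\mathcal V$ pointwise fixed. The product of these symmetries maps one splitting onto the other. It maps stationary states to stationary states, and each summand carries only one. ∎

*Proof of Theorem 6, items 1 and 2.* The coherence section is the space on which the conjugations by $\mathbb 1-2P_{\mathcal V}$ and $\mathbb 1-2P_{\mathcal W}$ both act as $-1$. So item 1 follows from Lemma 12.

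By the remark after Lemma 12, a second splitting exists exactly if $\mathcal V\oplus\mathcal W$ contains a minimal enclosure $\mathcal U\ne\mathcal V,\mathcal W$.

Suppose there is a stationary coherence $\gamma\ne0$. We may take it self-adjoint. It has trace zero, so there is a largest $c$ with $\tau_{\mathcal V}+\tau_{\mathcal W}+c\gamma\ge0$. The range of this matrix is an enclosure, smaller than $\mathcal V\oplus\mathcal W$ and contained in neither summand. Splitting it produces such a $\mathcal U$.

Conversely, let such a $\mathcal U$ be given. By item 1, the diagonal blocks and the coherence part of $\tau_{\mathcal U}$ are stationary. If the coherence part were zero, $\tau_{\mathcal U}$ would be a combination of $\tau_{\mathcal V}$ and $\tau_{\mathcal W}$. Then $\mathcal U$ would be $\mathcal V$, $\mathcal W$ or their sum, which is excluded.

Finally, $\mathcal U$ is orthogonal to neither $\mathcal V$ nor $\mathcal W$, since it is contained in neither. Two applications of Lemma 13 map $\mathcal V$ onto $\mathcal W$. ∎

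### 6.2 Coherence which does not decay

*Proof of Theorem 6, item 3.* Taking adjoints if necessary, we may assume that some element of $\mathcal M_{\mathcal V,\mathcal W}$ does not decay. The maps $\mathcal T^t$ are uniformly bounded, since they map states to states. So this element does not decay along integer times either, and $\mathcal T^1$ has an eigenvalue of modulus at least one on $\mathcal M_{\mathcal V,\mathcal W}$.

The commuting maps $\mathcal T^t$ have a common eigenmatrix in the corresponding eigenspace, with eigenvalues satisfying $z_{t+s}=z_tz_s$. Boundedness gives $|z_t|\le1$. Then $z_tz_{N-t}=z_1^N$, for an integer $N\ge t$, gives $|z_t|=1$. Lemma 11 supplies a unitary $U$ with (4), and the phases cancel in
$$\mathcal T^t(U\sigma U^\dagger)=\sum_kA_{t,k}U\sigma U^\dagger A_{t,k}^\dagger=U\,\mathcal T^t(\sigma)\,U^\dagger. \qquad ∎$$

## 7 Conclusion and remarks

The two processes behind the theorem each rest on one short argument.

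**Decay** needs positivity only. A subspace which does not lose its weight must contain an enclosure, so a maximal orthogonal family of minimal enclosures already fills $\mathcal R$. This is why the orthogonality of the splitting needs no proof of its own.

**Decoherence** is governed by the sum of squares leading to (5). A coherence survives only if its singular vectors fill both enclosures and match their Kraus operators. The same argument on a diagonal block gives the uniqueness of the stationary state.

Finite dimension is used for the existence of minimal enclosures, of stationary states and of eigenvalues. For infinite dimensions we refer to [CP16].
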